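\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alttheorem}{Theorem}
\renewcommand{\thealttheorem}{\Alph{alttheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cut}{\operatorname{cut}}

\title[Lipschitz actions on the $p$-adic integers]{Lipschitz actions by higher-rank lattices on the $p$-adic integers: Universality and failure of rigidity}
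\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Margulis's superrigidity theorem, linear actions of a higher-rank real lattice over $\Q_p$ are bounded. We show that this has no analogue for bi-Lipschitz actions on $p$-adic manifolds, even in dimension one. Every smooth action of such a lattice on a compact real manifold is a H\"older factor of a free action by bi-Lipschitz homeomorphisms of $\Z_p$. More precisely, a bi-Lipschitz action on a compact metric space is such a factor if and only if the space has finite upper box dimension. In particular, for every $n\ge 3$ the group $\SL(n,\Z)$ has a bi-Lipschitz action on $\Z_p$ with no invariant probability measure and with elements of positive entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results for $\SL(n,\Z)$}

The Zimmer program asks how much of the rigidity of linear representations of a higher-rank lattice $\Gamma$ survives for nonlinear actions. On real manifolds of low dimension the answer is now known in many cases.

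\begin{alttheorem}[\cite{BFH1,BFH2}]\label{thm:A}
Let $n\ge3$ and let $\Gamma\subset\SL(n,\R)$ be a lattice. Every $C^2$ action of $\Gamma$ on a closed manifold of dimension less than $n-1$ factors through a finite group.
\end{alttheorem}

A first step towards Theorem~\ref{thm:A} was the existence of an invariant probability measure \cite{BRHW}. The smooth volume-preserving form of Zimmer's conjecture was recently proved by Lee and Miller \cite{LM}. For $p$-adic lattices acting on real manifolds, see \cite{GC,LM}.

\subsection{Motivating question}
We consider real lattices acting on $p$-adic spaces. Here the linear theory needs no bound on the dimension. Every homomorphism $\Gamma\to\GL(k,\Q_p)$ has relatively compact image \cite{Mar}, so the associated projective actions are equicontinuous and preserve a measure. Cantat and Xie \cite{CX} used $p$-adic analytic actions to prove versions of Zimmer's conjecture for algebraic transformations.

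Bi-Lipschitz maps are the natural metric generalization. Analytic diffeomorphisms of compact $p$-adic manifolds are bi-Lipschitz, as are automorphisms of subshifts.

\begin{question}\label{q:main}
Let a higher-rank real lattice act on a compact $p$-adic manifold by bi-Lipschitz homeomorphisms. Must the action be equicontinuous, or at least preserve a probability measure? Is this so when the rank is large compared with the dimension?
\end{question}

We have not found Question~\ref{q:main} stated in print. Its purely topological version is uninteresting, because every action of a countable group on a compact metric space lifts to a Cantor set. What matters is the geometry of $\Z_p$, in which each ball splits into a bounded number of balls of the next size.

\subsection{Lifting real actions to $\Z_p$}
The answer to every part of Question~\ref{q:main} is negative. In fact $\Z_p$ carries a lift of every smooth action, whatever its dimension.

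\begin{theorem}\label{thm:sln}
Let $n\ge3$, let $p$ be a prime, and let $\alpha$ be a $C^1$ action of $\SL(n,\Z)$ on a compact real manifold $M$. Then there are
\begin{enumerate}
\item a free action $\rho$ of $\SL(n,\Z)$ on $\Z_p$ by bi-Lipschitz homeomorphisms, and
\item a H\"older continuous surjection $h\colon\Z_p\to M$
\end{enumerate}
such that $h\circ\rho(\gamma)=\alpha(\gamma)\circ h$ for every $\gamma$.
\end{theorem}

Taking $M=\R P^{n-1}\times\T^n$ gives the following.

\begin{corollary}\label{cor:sln}
For every $n\ge3$ and every prime $p$ there is a bi-Lipschitz action $\rho$ of $\SL(n,\Z)$ on $\Z_p$ such that
\begin{enumerate}
\item $\rho$ preserves no Borel probability measure;
\item $\rho$ is not equicontinuous on any nonempty closed invariant set;
\item $\rho(\gamma)$ has positive topological entropy whenever $\gamma$ has an eigenvalue off the unit circle.
\end{enumerate}
\end{corollary}

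\begin{remark}
Raising a metric to a positive power does not change its group of bi-Lipschitz homeomorphisms. Up to such a power and a bi-Lipschitz map, $\Z_p^k$ is $\Z_p$ (interleave the digits) and the middle-third Cantor set is $\Z_2$. A compact $p$-adic manifold is a finite disjoint union of balls. Our results therefore hold on every compact $p$-adic manifold of positive dimension and on the middle-third Cantor set.
\end{remark}

\subsection{Earlier work on zero-dimensional extensions}
Finite-to-one zero-dimensional extensions were constructed for homeomorphisms by Kulesza \cite{Kul}, using general position; see also \cite{Lin,Sza}. For boundaries of hyperbolic groups there are the symbolic codings of Coornaert and Papadopoulos \cite{CP}. We know of no earlier construction giving Lipschitz control together with bounded branching for actions of higher-rank lattices on connected spaces.

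Three ideas in our proof have precedents. Section~\ref{sec:partitions} is a quantitative form of the general position argument. The weights of Section~\ref{sec:weights} are a quantitative form of the almost equivariant maps of Bartels--L\"uck--Reich \cite{BLR} and Guentner--Willett--Yu \cite{GWY}. Reducing the valence of a tree by spreading information over many levels is the idea behind the embedding theorem of Buyalo--Dranishnikov--Schroeder \cite{BDS}. The new step, in Section~\ref{sec:recode}, is to do this while keeping a group action Lipschitz.

\subsection{What remains open}
Cyr, Franks, Kra, and Petite \cite{CFKP} ask whether $\SL(3,\Z)$ embeds in the automorphism group of a subshift. We do not settle this question, since our actions do not come with a commuting shift. Our actions on $\Z_p$ also have an open wandering set. We do not know whether they can be made minimal on all of $\Z_p$, or whether there are examples of positive entropy preserving Haar measure.

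\section{Statement of results for general lattices}

\subsection{Standing assumptions on $\Gamma$}\label{ss:standing}
Let $G=\SL(d,\R)$, $d\ge2$, with a left-invariant Riemannian distance $d_G$. Let $\Gamma\subset\SL(d,\Z)$ be generated by a finite symmetric set $S$, and write $|\gamma|$ for word length. We assume that $\Gamma$ is undistorted in $G$:
\begin{equation}\label{eq:undist}
|\gamma|\le C\,(1+d_G(1,\gamma))\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Here and below, $C$ denotes a constant whose value may change.

\begin{remark}\label{rem:lattices}
Lubotzky, Mozes, and Raghunathan \cite{LMR} proved that an irreducible lattice in a semisimple group of real rank at least two is undistorted in that group. So $\SL(n,\Z)$ satisfies \eqref{eq:undist} for $n\ge3$.

More generally, let $\Gamma$ be an irreducible lattice in a connected center-free semisimple Lie group of real rank at least two without compact factors. By the arithmeticity theorem \cite[Ch.~IX]{Mar} and \cite{LMR}, a finite-index subgroup of $\Gamma$ has a faithful integral representation with undistorted image. Induce this representation to $\Gamma$ and take the sum of two copies. This realizes $\Gamma$ as a group satisfying our assumptions.
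\end{remark}

\subsection{Characterization of H\"older factors}
A \emph{Lipschitz $\Gamma$-space} is a nonempty compact metric space on which $\Gamma$ acts by bi-Lipschitz homeomorphisms. Products carry the maximum metric. A compact metric space has \emph{finite box dimension} if there is $b\in\N$ such that, for every $j\ge1$, it is covered by at most $2^{bj}$ closed balls of radius $2^{-j}$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be as in \S\ref{ss:standing}, let $p$ be a prime, and let $M$ be a Lipschitz $\Gamma$-space. The following are equivalent:
\begin{enumerate}
\item $M$ has finite box dimension;
\item there are a bi-Lipschitz action $\rho$ of $\Gamma$ on $\Z_p$ and a H\"older continuous equivariant surjection $\Z_p\to M$.
\end{enumerate}
Moreover, $\rho$ can be chosen to be free and to satisfy, for some $\kappa>0$,
\begin{equation}\label{eq:growth}
C^{-1}e^{\kappa|\gamma|}\le\Lip(\rho(\gamma))\le Ce^{\kappa|\gamma|}\qquad\text{for all }\gamma\in\Gamma.
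\end{equation}
\end{theorem}

\section{Weights, partitions, and main technical propositions}\label{sec:tech}

Throughout, $T$ ranges over the powers of two $1,2,4,\dots$, and $R$ over the positive integers.

\subsection{Almost equivariant weights}
We think of $\gamma^{-1}z$ as the point $z$ seen from $\gamma$. At each scale we attach to $z$ a bounded number of preferred viewpoints, in a way that varies slowly along orbits.

\begin{definition}
A \emph{system of weights} on a Lipschitz $\Gamma$-space $Z$ is a family of functions $\phi_T\colon Z\times\Gamma\to[0,1]$ for which there is a constant $B$ such that, for all $T$, $z,z'\in Z$, $\gamma\in\Gamma$, and $s\in S$:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\phi_T(z,\cdot)$ takes the value $1$, and its support consists of at most $B$ elements, each of length at most $BT$;
\item\label{W2} $|\phi_T(sz,s\gamma)-\phi_T(z,\gamma)|\le B/T$;
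\item\label{W3} $|\phi_T(z,\gamma)-\phi_T(z',\gamma)|\le2^{BT}d(z,z')$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:weights}
There is a Lipschitz $\Gamma$-space $Z_0$ of finite box dimension which carries a system of weights.
\end{proposition}

\subsection{Partitions of exponential complexity}
Let $\Omega=\SL(d,\Z_2)$, with the metric in which $d(\omega,\omega')\le2^{-j}$ exactly when $\omega\equiv\omega'\bmod2^j$. It has finite box dimension, and $\Gamma$ acts on it freely and isometrically by left multiplication.

\begin{proposition}\label{prop:partitions}
Let $Z_1$ be a Lipschitz $\Gamma$-space of finite box dimension. Let $Z=Z_1\times\Omega$, with projection $\omega\colon Z\to\Omega$. There are equivalence relations $\approx_R$ on $Z$ and constants $a\in\N$, $\epsilon>0$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} if $z\approx_{R+1}z'$, then $z\approx_Rz'$ and $sz\approx_Rsz'$ for all $s\in S$;
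\item\label{P2} if $z\approx_Rz'$, then $d(z,z')\le C2^{-\epsilon R}$ and $\omega(z)\equiv\omega(z')\bmod2^R$;
\item\label{P3} $\approx_R$ has at most $2^{aR}$ classes.
\end{enumerate}
\end{proposition}

\subsection{Bounded branching}
A single class of $\approx_R$ may contain exponentially many classes of $\approx_{R+1}$. The next proposition removes this defect and is the heart of the paper.

\begin{proposition}\label{prop:recode}
Suppose that the space $Z$ in Proposition~\ref{prop:partitions} carries a system of weights. Then there are equivalence relations $\sim_m$ on $Z$, $m\ge0$, and $D,L\in\N$ such that:
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} $\sim_0$ has one class, and each class of $\sim_m$ is a union of at most $D$ classes of $\sim_{m+1}$;
\item\label{Q2} if $z\sim_{m+L}z'$, then $sz\sim_msz'$ for all $s\in S$;
\item\label{Q3} if $z\sim_{LR}z'$, then $z\approx_Rz'$.
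\end{enumerate}
\end{proposition}

\subsection{Passing to a regular tree}
For two ends $x,x'$ of a rooted tree, write $v(x,x')$ for the depth of their last common vertex.

\begin{proposition}\label{prop:fill}
Let $X$ be the space of ends of a rooted tree in which every vertex has between $1$ and $D$ children. Suppose that $\Gamma$ acts on $X$ and that, for some $L\in\N$:
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} $v(sx,sx')\ge v(x,x')-L$ for all $s\in S$ and $x,x'\in X$;
\item\label{Fb} there is an equivariant map $\omega\colon X\to\Omega$ such that $v(x,x')\ge LR$ implies $\omega(x)\equiv\omega(x')\bmod2^R$.
\end{enumerate}
Then for every prime $p$ there are a free bi-Lipschitz action on $\Z_p$ satisfying \eqref{eq:growth} and an equivariant surjection $\Z_p\to X$ which is H\"older for the metric $2^{-v}$ on $X$.
\end{proposition}

\section{Proof of the main results from the propositions of Section~\ref{sec:tech}}

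\subsection{Proof of Theorem~\ref{thm:main}}
A H\"older image of $\Z_p$ has finite box dimension, so (2) implies (1).

Assume (1) and put $Z=M\times Z_0\times\Omega$. The weights of Proposition~\ref{prop:weights} pull back to $Z$, so Propositions~\ref{prop:partitions} and~\ref{prop:recode} apply. Form the tree whose vertices of depth $m$ are the classes of $\sim_m$. Its space of ends $X$ consists of the nested sequences $x=(x_m)$ of classes. The natural map $\iota\colon Z\to X$ has dense image.

For $s\in S$, let $(sx)_m$ be the class containing $s\,x_{m+L}$. By \ref{Q2} this is well defined and satisfies \ref{Fa}. These maps are continuous and $s\iota(z)=\iota(sz)$. By density they define an action of $\Gamma$ on $X$.

By \ref{Q3} and \ref{P2}, the diameter of $x_m$ decays exponentially in $m$, uniformly in $x$. Let $h_0(x)$ be the unique point of $\bigcap_m\overline{x_m}$. The map $h_0\colon X\to Z$ is H\"older and $h_0\circ\iota$ is the identity. Hence $h_0$ is onto and, again by density, equivariant. By \ref{Q3} and \ref{P2}, the map $\omega\circ h_0$ satisfies \ref{Fb}. Proposition~\ref{prop:fill} gives the action on $\Z_p$, and the composition $\Z_p\to X\to Z\to M$ is the required surjection. \qed

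\subsection{Proofs of Theorem~\ref{thm:sln} and Corollary~\ref{cor:sln}}
Theorem~\ref{thm:sln} follows from Theorem~\ref{thm:main} and Remark~\ref{rem:lattices}. Apply it with $M=\R P^{n-1}\times\T^n$. The group $\SL(n,\Z)$ preserves no probability measure on $\R P^{n-1}$, which gives (1). An equicontinuous action on a compact metric space preserves a probability measure, which gives (2). Topological entropy does not increase under factors, and the automorphism of $\T^n$ given by $\gamma$ has positive entropy when $\gamma$ has an eigenvalue off the unit circle. This gives (3). \qed

\section{Weyl chambers and the proof of Proposition~\ref{prop:weights}}\label{sec:weights}

Write $\cut(t)=\min\{1,\max\{0,t\}\}$. Fix $\beta>0$ such that $\|\mathrm{Ad}(g)\|\le e^{\beta d_G(1,g)}$ for all $g\in G$. Since the metric is left-invariant,
\begin{equation}\label{eq:conj}
\text{conjugation by $g^{\pm1}$ is $e^{\beta d_G(1,g)}$-Lipschitz on $G$.}
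\end{equation}

\subsection{An equivariant cover of $G$}
As $\Gamma$ need not be cocompact, we use balls whose radii shrink away from $\Gamma$.

\begin{lemma}\label{lem:psi}
There are functions $\psi_\gamma\colon G\to[0,1]$, $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item $\psi_{\gamma'\gamma}(\gamma'g)=\psi_\gamma(g)$ for all $\gamma'\in\Gamma$;
\item at each $g$, some $\psi_\gamma$ equals $1$ and at most $C$ of them are nonzero;
\item if $\psi_\gamma(g)>0$, then $|\gamma|\le C(1+d_G(1,g))$;
\item $|\psi_\gamma(g)-\psi_\gamma(g')|\le e^{C(1+d_G(1,g))}d_G(g,g')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r(g)=\epsilon_0e^{-\beta d_G(g,\Gamma)}$, a $\Gamma$-invariant function. If $\epsilon_0\le1$ is small, then $r$ is $\frac1{100}$-Lipschitz. By \eqref{eq:conj} and discreteness of $\Gamma$, we may also assume that $d_G(\gamma g,g)>2r(g)$ for all $\gamma\ne1$.

Choose a maximal $\Gamma$-invariant set $\Pi\subset G$ for which the balls $B(q,r(q))$, $q\in\Pi$, are disjoint. By maximality, the balls $B(q,3r(q))$ cover $G$. If $g\in B(q,4r(q))$, then $r(q)/r(g)\in[\frac12,2]$. Comparing volumes shows that the balls $B(q,4r(q))$ have bounded multiplicity.

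Since $\Gamma$ acts freely on $G$, we can choose a nearest point $\gamma(q)\in\Gamma$ to each $q\in\Pi$ equivariantly. Set
\[
\psi_\gamma(g)=\sup_{q:\,\gamma(q)=\gamma}\cut\bigl(4-d_G(g,q)/r(q)\bigr).
\]
Properties (1) and (2) follow. Property (3) follows from \eqref{eq:undist} and $d_G(1,\gamma(q))\le2d_G(1,q)$. Near $g$ the function $\psi_\gamma$ is $2/r(g)$-Lipschitz. This gives (4) when $d_G(g,g')\le1$, and otherwise (4) is trivial.
\end{proof}

\subsection{The space $Z_0$}
Let $G=KAN$ be the Iwasawa decomposition, with $K=\mathrm{SO}(d)$ and $N$ upper triangular. For $g\in G$ and $k\in K$ write
\[
gk=(g\cdot k)\,e^{\sigma(g,k)}\,n(g,k).
\]
This defines a smooth action on $K$ and a smooth additive cocycle $\sigma$. Use the simple roots to identify the Lie algebra of $A$ with $\R^{d-1}$, equipped with the supremum norm.

Consider the solenoid
\[
\Sigma=(\R^{d-1}\times\Z_2^{d-1})/\{(j,-j):j\in\Z^{d-1}\}
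\]
with its quotient metric. It is compact, has finite box dimension, and $\R^{d-1}$ acts on it by isometric translations. For each $T$, a point $\theta=[x,u]$ determines a grid
\[
\theta_T=x+\{j\in\Z^{d-1}:j\equiv u\bmod T\}\subset\R^{d-1}.
\]
We have $(\theta+H)_T=\theta_T+H$. If $d(\theta,\theta')<1/T$, then $\theta'_T=\theta_T+H'$ for some $H'$ with $\|H'\|\le d(\theta,\theta')$.

Let $\Lambda\subset G$ be a cocompact lattice \cite{Bor}, and regard each $y\in G/\Lambda$ as a subset of $G$. There is $R_0$ such that every $y$ is $R_0$-dense in $G$, and every $y$ has at most $C$ points in any ball of radius $R_0+1$.

Give $K$ and $G/\Lambda$ Riemannian metrics and set
\[
Z_0=K\times\Sigma\times G/\Lambda,\qquad
\gamma(k,\theta,y)=\bigl(\gamma\cdot k,\ \theta+\sigma(\gamma,k),\ \gamma y\bigr).
\]
This is a Lipschitz $\Gamma$-space of finite box dimension.

\subsection{Construction of the weights}
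Let
\[
f_T(H)=\cut\bigl(2-\|H/T-(3,\dots,3)\|\bigr),\qquad\eta(t)=\cut(R_0+1-t).
\]
If $f_T(H)>0$, then every simple root takes a value in $(T,5T)$ on $H$. For $z=(k,\theta,y)$ define
\begin{equation}\label{eq:phi}
\phi_T(z,\gamma)=\max_{H\in\theta_T,\ g\in y}\ \min\bigl\{f_T(H),\ \eta(d_G(ke^H,g)),\ \psi_\gamma(g)\bigr\}.
\end{equation}

\subsubsection*{Property \ref{W1}}
The grid $\theta_T$ has a point at which $f_T=1$, and at most $4^{d-1}$ points at which $f_T>0$. For each such $H$, the second entry in \eqref{eq:phi} equals $1$ for some $g\in y$ and is positive for at most $C$ of them. These $g$ satisfy $d_G(1,g)\le CT$. Now apply Lemma~\ref{lem:psi}(2) and (3).

\subsubsection*{Property \ref{W2}}
Write $\sigma=\sigma(s,k)$ and $n=n(s,k)$; both range over compact sets. Match the term $(H,g)$ of $\phi_T(z,\gamma)$ with the term $(H+\sigma,sg)$ of $\phi_T(sz,s\gamma)$. The first entry changes by at most $C/T$ and the third does not change. For the second,
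\[
ske^H=(s\cdot k)\,e^{H+\sigma}\,(e^{-H}ne^H).
\]
When $f_T(H)>0$, the last factor is within $Ce^{-T}$ of the identity, so the second entry changes by at most $Ce^{-T}$. Thus a positive term decreases by at most $C/T$. The same argument for $s^{-1}$ gives the opposite inequality.

\subsubsection*{Property \ref{W3}}
Let $z'=(k',\theta',y')$ and $t=d(z,z')$. We may assume that $t<1/(CT)$. Then $k'=g_1k$, $y'=g_2y$, and $\theta'_T=\theta_T+H'$, where $d_G(1,g_i)$ and $\|H'\|$ are at most $Ct$. Match $(H,g)$ with $(H+H',g_2g)$. In a positive term, both $ke^H$ and $g$ lie within $CT$ of the identity. By \eqref{eq:conj} they move by at most $e^{CT}t$. By Lemma~\ref{lem:psi}(4), the term decreases by at most $e^{CT}t$, with a larger $C$. Exchanging $z$ and $z'$ completes the proof. \qed

\section{General position and the proof of Proposition~\ref{prop:partitions}}\label{sec:partitions}

\subsection{A randomly shifted grid}
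Let $b$ be the constant in the definition of finite box dimension for $Z$. By Lemma~\ref{lem:embed} there is a $1$-Lipschitz map $x\colon Z\to\R^n$ with
\begin{equation}\label{eq:holderinv}
d(z,z')\le C\|x(z)-x(z')\|^\epsilon,
\end{equation}
where $\R^n$ has the supremum norm. Choose $c\in\N$ so that, for all $R$:
\begin{enumerate}
\item there are at most $2^{cR}$ elements with $|\gamma|\le R$;
\item each of them is $2^{cR}$-Lipschitz on $Z$;
\item they are pairwise distinct modulo $2^{cR}$.
\end{enumerate}
The last condition can be met because matrix entries grow at most exponentially in the word length.

For $j\ge1$ and $g\in\SL(d,\Z/2^j\Z)$, let $\xi_j(g)$ be independent random vectors, uniformly distributed in $[0,1]^n$. Put
\[
F(z)=x(z)+\sum_{j\ge1}2^{-j}\xi_j\bigl(\omega(z)\bmod2^j\bigr).
\]
The map $F$ is always $2$-Lipschitz. Declare $z\approx_Rz'$ if $\omega(z)\equiv\omega(z')\bmod2^R$ and
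\[
\lfloor2^RF_i(\gamma z)\rfloor=\lfloor2^RF_i(\gamma z')\rfloor\qquad\text{for all }|\gamma|\le R,\ 1\le i\le n.
\]
This relation has finitely many classes and satisfies \ref{P1}. If $z\approx_Rz'$, then $\|x(z)-x(z')\|\le2^{1-R}$, so \ref{P2} follows from \eqref{eq:holderinv}.

\subsection{Counting classes}
Cover $Z$ by at most $2^{8bcR}$ balls of radius $2^{-8cR}$, and let $z_0$ be the center of one of them. If $z$ lies in this ball and $|\gamma|\le R$, then $F(\gamma z)$ is within $\delta=2^{1-7cR}$ of $F(\gamma z_0)$. Call a pair $(\gamma,i)$ with $|\gamma|\le R$ \emph{critical} for $z_0$ if $F_i(\gamma z_0)$ is within $\delta$ of $2^{-R}\Z$.

Condition on all $\xi_j$ with $j\ne cR$. The matrices $\gamma\omega(z_0)$ are distinct modulo $2^{cR}$. Hence the numbers $F_i(\gamma z_0)$ are independent, and each is uniformly distributed on an interval of length $2^{-cR}\le2^{-R}$. Each pair is therefore critical with probability at most $2\delta\,2^{cR}=2^{2-6cR}$. The probability that some center has at least $2b$ critical pairs is at most
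\[
2^{8bcR}\bigl(n2^{cR}\cdot2^{2-6cR}\bigr)^{2b}=(4n)^{2b}\,2^{-2bcR}.
\]
By the Borel--Cantelli lemma, we can fix the $\xi_j$ so that for all large $R$ every center has fewer than $2b$ critical pairs.

On each ball, $\omega\bmod2^R$ is constant. The function $\lfloor2^RF_i(\gamma\,\cdot)\rfloor$ is constant there if $(\gamma,i)$ is not critical, and takes at most two values otherwise. So for large $R$ the relation $\approx_R$ has at most $2^{2b+8bcR}$ classes. Taking $a$ large enough to cover the remaining $R$ gives \ref{P3}. \qed

\section{Delayed coding and the proof of Proposition~\ref{prop:recode}}\label{sec:recode}

Naming the classes of $\approx_R$ by binary words and revealing one letter at a time would give bounded branching. It would not give \ref{Q2}, because the names of $z$ and $sz$ are unrelated. We instead reveal the names of the points $\gamma^{-1}z$, with a delay determined by the weight $\phi_T(z,\gamma)$. Then $z$ and $sz$ reveal the same words at nearly the same times. A word of weight zero is delayed so long that it has become redundant.

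\subsection{Definition of the relations}
By \ref{P1},
\begin{equation}\label{eq:shift}
z\approx_{R+|\gamma|}z'\quad\Longrightarrow\quad\gamma z\approx_R\gamma z'.
\end{equation}
By \ref{W3} and \ref{P2}, there is an integer $E\ge B+2$ such that, for all $T$ and $\gamma$, the function $\phi_T(\cdot,\gamma)$ varies by at most $1/T$ on each class of $\approx_{ET}$. Choose a point in each class, and replace $\phi_T(z,\cdot)$ by its value at the chosen point of the class of $z$. Then \ref{W1} and \ref{W2} hold with $E$ in place of $B$, and
\begin{equation}\label{eq:const}
z\approx_{ET}z'\quad\Longrightarrow\quad\phi_T(z,\cdot)=\phi_T(z',\cdot).
\end{equation}

Let $\ell=5aE$. By \ref{P3} there are maps $c_T\colon Z\to\{0,1\}^{\ell T}$ whose nonempty level sets are the classes of $\approx_{5ET}$. Put
\[
n_{T,m}(z,\gamma)=\bigl\lfloor m-4\ell T+3\ell T\,\phi_T(z,\gamma)\bigr\rfloor.
\]
By the first $k$ letters of a word we mean nothing if $k\le0$, and the whole word if $k$ exceeds its length.

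Let $\sim_0$ have one class. For $m\ge1$, declare $z\sim_mz'$ if $z\approx_{2E}z'$ and the following holds for every $T$ with $\ell T\le m$:
\begin{itemize}[leftmargin=4.5em]
\item[$(*)_{T,m}$] $\phi_T(z,\cdot)=\phi_T(z',\cdot)$, and for every $\gamma$ in the support of this function, the words $c_T(\gamma^{-1}z)$ and $c_T(\gamma^{-1}z')$ have the same first $n_{T,m}(z,\gamma)$ letters.
\end{itemize}
These are equivalence relations, and $\sim_{m+1}$ refines $\sim_m$.

\begin{claim}\label{claim:know}
Let $m\ge\ell T$. If $z\sim_mz'$, then $z\approx_{2ET}z'$. For $T\ge2$, the same conclusion follows from $(*)_{T/2,m}$ alone.
\end{claim}

\begin{proof}
The case $T=1$ is part of the definition. For $T\ge2$, choose $\gamma$ with $\phi_{T/2}(z,\gamma)=1$. Then $n_{T/2,m}(z,\gamma)=m-\ell T/2\ge\ell T/2$, so the two words agree entirely. Thus $\gamma^{-1}z\approx_{5ET/2}\gamma^{-1}z'$. Since $|\gamma|\le ET/2$, the claim follows from \eqref{eq:shift}.
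\end{proof}

\begin{claim}\label{claim:redundant}
If $m\ge4\ell T$ and $z\sim_mz'$, then $c_T(\gamma^{-1}z)=c_T(\gamma^{-1}z')$ for all $|\gamma|\le ET+1$.
\end{claim}

\begin{proof}
Claim~\ref{claim:know} at scale $4T$ gives $z\approx_{8ET}z'$. Apply \eqref{eq:shift}, noting that $8ET\ge6ET+1$.
\end{proof}

\subsection{Bounded branching}
Fix $m\ge1$ and a class of $\sim_m$. On it, $\phi_T$ is constant for every $T$ with $\ell T\le m$. We examine the conditions $(*)_{T,m+1}$ in three ranges.
\begin{enumerate}
\item If $4\ell T\le m$, the condition holds throughout the class, by Claim~\ref{claim:redundant}.
\item At most two values of $T$ satisfy $m/4<\ell T\le m$. For each of them, the condition prescribes at most one further letter in each of at most $E$ words.
\item If $\ell T=m+1$, then $n_{T,m+1}\le0$ and no letters are prescribed. Equality of the weights follows from \eqref{eq:const}: use $z\approx_{2E}z'$ if $T=1$, and use $(*)_{T/2,m+1}$ with Claim~\ref{claim:know} if $T\ge2$. So this condition causes no further splitting.
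\end{enumerate}
The class therefore splits into at most $2^{2E}$ classes. The relation $\sim_1$ is $\approx_{2E}$, which has at most $2^{2aE}$ classes. This proves \ref{Q1} with $D=2^{2aE}$.

\subsection{The Lipschitz property}
Let $L=3\ell E$. Given $R$, choose $T$ with $R\le T<2R$. Then $\ell T\le LR$, and Claim~\ref{claim:know} gives \ref{Q3}.

To prove \ref{Q2}, let $m\ge1$ and $z\sim_{m+L}z'$. Claim~\ref{claim:know} at scale $2$ gives $z\approx_{4E}z'$, so $sz\approx_{2E}sz'$. Now fix $T$ with $\ell T\le m$. The same claim gives $z\approx_{2ET}z'$, so $sz\approx_{ET}sz'$. By \eqref{eq:const}, $\phi_T(sz,\cdot)=\phi_T(sz',\cdot)$.

Let $s\gamma$ lie in the support of this function, so that $|\gamma|\le ET+1$. Since $(s\gamma)^{-1}sz=\gamma^{-1}z$, we must show that $c_T(\gamma^{-1}z)$ and $c_T(\gamma^{-1}z')$ have the same first $n_{T,m}(sz,s\gamma)$ letters. By \ref{W2} and the choice of $L$,
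\begin{equation}\label{eq:n}
n_{T,m}(sz,s\gamma)\le n_{T,m+L}(z,\gamma).
\end{equation}
If $\phi_T(z,\gamma)>0$, we are done by $(*)_{T,m+L}$. If $\phi_T(z,\gamma)=0$, the right side of \eqref{eq:n} equals $m+L-4\ell T$. When this is negative there is nothing to prove, and otherwise Claim~\ref{claim:redundant} shows that the two words are equal. \qed

\section{Filling the tree and the proof of Proposition~\ref{prop:fill}}

We attach copies of $\Z_p$ to the vertices of the tree and let $\Gamma$ permute them freely. The point is to do so with a bounded, positive number of copies at every vertex.

\subsection{A free $\Gamma$-set over the vertices}
Let $X'=X\times\{0,1,\#\}^{\N}$, with the trivial action on the second factor. It is the space of ends of a tree $\mathcal T$. A vertex $u$ of $\mathcal T$ of depth $|u|=j$ consists of a vertex of depth $j$ in the original tree and a word of length $j$. Every vertex has at most $3D$ children, and \ref{Fa} holds on $X'$. We regard $\omega$ as a function on $X'$.

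For $\omega\in\Omega$, list the binary digits of its entries in a sequence $\operatorname{dig}(\omega)\in\{0,1\}^\N$ whose first $d^2j$ terms determine $\omega\bmod2^j$. For each vertex $u$ choose an end $x_u\in X'$ through $u$ as follows. Its first coordinate is any end $x\in X$ through the first component of $u$. Its second coordinate is the word of $u$, followed by $\#$, followed by $\operatorname{dig}(\omega(x))$.

Choose $c\in\N$ so that, for all $R$, the elements of length at most $R$ are distinct modulo $2^{cR}$. Fix an integer $\lambda\ge\max\{Lc,\,d^2c+1\}$. Let $W$ be the set of pairs $w=(\gamma,u)$ with $\gamma\in\Gamma$ and $u$ a vertex. The group $\Gamma$ acts freely on $W$ through the first coordinate. Put
\[
x_w=\gamma x_u,\qquad\delta(w)=|u|+\lambda|\gamma|,
\]
and let $\pi(w)$ be the vertex of depth $\delta(w)$ on $x_w$.

\begin{claim}\label{claim:two}
Every vertex has one or two preimages under $\pi$.
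\end{claim}

\begin{proof}
Since $\pi(1,u)=u$, it suffices to recover $w=(\gamma,u)$ from $\pi(w)$ when $R=|\gamma|\ge1$. The last $\#$ in the word of $\pi(w)$ is in position $|u|+1$. This determines $|u|$, and hence $R$. It is followed by $\lambda R-1\ge d^2cR$ digits, which determine $\omega(x_u)\bmod2^{cR}$. Since $\delta(w)\ge LcR$, hypothesis \ref{Fb} shows that $\pi(w)$ also determines $\gamma\omega(x_u)\bmod2^{cR}$. Thus it determines $\gamma\bmod2^{cR}$, and therefore $\gamma$.

By \ref{Fa}, $\gamma^{-1}$ maps all ends through $\pi(w)$ to ends through a single vertex of depth $\delta(w)-LR\ge|u|$. One of these images is $x_u$, so $u$ is determined.
\end{proof}

\subsection{The enlarged space}
Choose $q=p^e>3D$. Grouping $p$-adic digits in blocks of length $e$ identifies $\Z_p$ with the space of ends of the full $q$-ary tree. We use the corresponding function $v$ on $\Z_p$. The $p$-adic distance is then comparable to $q^{-v}$.

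Let $Y=X'\sqcup(W\times\Z_p)$, with the trivial action on the factor $\Z_p$. For $y=(w,t)$ put $x_y=x_w$ and $\delta(y)=\delta(w)$. For $y\in X'$ put $x_y=y$ and $\delta(y)=\infty$. Define
\[
v(y,y')=\begin{cases}
\delta(w)+v(t,t')&\text{if }y=(w,t)\text{ and }y'=(w,t'),\\
\min\{\delta(y),\delta(y'),v(x_y,x_{y'})\}&\text{otherwise.}
\end{cases}
\]
A generator changes $\delta$ by at most $\lambda$, and changes $v$ on $X'$ by at most $L\le\lambda$. Hence, for $y\ne y'$,
\begin{equation}\label{eq:lipY}
|v(\gamma y,\gamma y')-v(y,y')|\le\lambda|\gamma|.
\end{equation}
On $\{(\gamma^{-1},u)\}\times\Z_p$, the element $\gamma$ decreases $v$ by exactly $\lambda|\gamma|$.

The action on $Y$ is free, because the actions on $W$ and $\Omega$ are free. The map $y\mapsto x_y$ is an equivariant surjection onto $X'$ which does not decrease $v$, and so is the projection $X'\to X$. The proposition, with $\kappa=\lambda\log q$, now follows by transporting the action along the bijection in the next lemma.

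\begin{lemma}
There is a bijection $Y\to\Z_p$ which changes $v$ by a bounded amount.
\end{lemma}

\begin{proof}
Embed $\mathcal T$ as a rooted subtree of the full $q$-ary tree, so that $X'\subset\Z_p$. Both $Y$ and $\Z_p$ are then the disjoint union of $X'$ and a family of \emph{cells}. Each cell is a copy of $\Z_p$ assigned to a vertex of $\mathcal T$. In $Y$, the cell $\{w\}\times\Z_p$ is assigned to $\pi(w)$. In $\Z_p$, the cells at $u$ are the cylinders given by those children of $u$ that lie outside $\mathcal T$. Their number $k(u)$ lies between $1$ and $q$.

In both spaces the following rules describe $v$ up to a bounded error:
\begin{enumerate}
\item two points $t,t'$ of one cell at $u$ have $v=|u|+v(t,t')$;
\item for points of different cells at $u$ and $u'$, the value of $v$ is the depth of the last common ancestor of $u$ and $u'$.
\end{enumerate}
The second rule also applies to points of $X'$, regarded as vertices of infinite depth.

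Two operations preserve this description, provided each point is affected a bounded number of times. We may split a cell into $p$ cells according to its first $p$-adic digit. We may also reassign a cell to a child of its vertex in $\mathcal T$.

Split one cell of $Y$ at every vertex. By Claim~\ref{claim:two}, each vertex now has $p$ or $p+1$ cells of its own. Proceed away from the root. At each vertex $u$, counting any cells received from its parent, pass between $0$ and $p-2$ of its own cells to one child, so that the number remaining at $u$ is congruent to $k(u)$ modulo $p-1$. No cell moves twice, and the number remaining is positive and at most $2p$.

A bounded number of further splittings at each vertex, in $Y$ or in $\Z_p$, makes the two numbers of cells equal. Match the cells at each vertex, and use the identity on $X'$. The two rules show that this bijection changes $v$ by a bounded amount.
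\end{proof}

\appendix

\section{Embedding spaces of finite box dimension}

The following is a known type of embedding result; compare Hunt and Kaloshin \cite{HK}. We include a short proof by their method of random projections.

\begin{lemma}\label{lem:embed}
Let $Z$ be a compact metric space of finite box dimension. There are $n\in\N$, $\epsilon>0$, and a $1$-Lipschitz map $x\colon Z\to\R^n$ satisfying \eqref{eq:holderinv}.
\end{lemma}

\begin{proof}
Let $N_j\subset Z$ be $2^{-j}$-dense, with at most $2^{bj}$ points. Let $n=2b(b+3)+1$, and let $\zeta_{j,q}$ be independent and uniformly distributed in $[0,1]^n$. The map
\[
x(z)=\sum_{j\ge1}2^{-(b+1)j}\sum_{q\in N_j}d(z,q)\,\zeta_{j,q}
\]
is $1$-Lipschitz for the supremum norm.

Suppose $d(z,z')\ge2^{2-j}$, and choose $q\in N_j$ within $2^{-j}$ of $z$. Then $d(z',q)-d(z,q)\ge2^{1-j}$. Condition on all variables except $\zeta_{j,q}$. The coordinates of $x(z)-x(z')$ are then independent and uniform on intervals of length at least $2^{1-(b+2)j}$. With $J=(b+3)j$, the probability that $\|x(z)-x(z')\|\le2^{2-J}$ is at most $2^{(2-j)n}$.

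There are at most $2^{2bJ}=2^{(n-1)j}$ pairs in $N_J$. By the Borel--Cantelli lemma we can choose $x$ so that, for all large $j$, every pair in $N_J$ at distance at least $2^{2-j}$ has images more than $2^{2-J}$ apart. Approximating arbitrary points by points of $N_J$, we obtain for all large $j$
\[
d(z,z')\ge2^{3-j}\quad\Longrightarrow\quad\|x(z)-x(z')\|\ge2^{1-(b+3)j}.
\]
This gives \eqref{eq:holderinv} with $\epsilon=1/(b+3)$.
\end{proof}

\end{document}
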